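\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\comp}{\mathfrak{c}}

\title{Unique Reconstruction from Token Graphs,\\ and Its Failure for Their Laplacian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle two questions about what the $k$-token graph $F_k(G)$ remembers of a graph $G$. A twin cut of $G$ is a pair of twins whose removal disconnects $G$. First, for every connected graph $G$ on $n$ vertices and every $3\le k\le n-3$, we show that all automorphisms of $F_k(G)$ are generated by automorphisms of $G$, by complementation when $k=n/2$, and by switches at twin cuts. This gives $\aut(F_k(G))$ explicitly, and shows that $F_k(G)$ is uniquely reconstructible if and only if $G$ has no twin cut. Second, we construct non-isomorphic graphs whose $k$-token graphs have the same Laplacian spectrum for all $k$ simultaneously. Such graphs exist for every $n\ge 10$, they come in exponentially large families, and the Graph Isomorphism Problem is as hard for them as it is in general.
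\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a graph on $n$ vertices and let $0\le k\le n$. The \emph{$k$-token graph} $F_k(G)$ has one vertex for each $k$-subset of $V(G)$, and two subsets are joined when their symmetric difference is an edge of $G$. One pictures a subset as a placement of $k$ identical tokens, and an edge as the slide of one token to an empty neighbouring vertex. These graphs have appeared as double vertex graphs~\cite{alavi}, as symmetric powers~\cite{rudolph,godsil}, and under their present name in~\cite{token}. The graph $F_k(K_n)$ is the Johnson graph $J(n,k)$.

This paper is about the following two questions, both discussed by Fabila-Monroy and Trujillo-Negrete in~\cite{source}.
\begin{itemize}
\item \emph{What are the automorphisms of $F_k(G)$? In particular, when is the labelling of its vertices by token placements unique up to the symmetries of $G$?}
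\item \emph{Do the Laplacian spectra of all the token graphs of $G$ determine $G$?}
\end{itemize}

Automorphisms of $G$ act on $F_k(G)$, and so does complementation when $k=n/2$. If this accounts for all automorphisms, then $F_k(G)$ is called \emph{uniquely reconstructible}; see~\cite[Section~2]{source} for equivalent definitions. The main structural result of~\cite{source} is that this holds when $G$ is connected and has no induced $4$-cycle or diamond. The automorphism group is also known for complete graphs~\cite{ramras,ganesan}, for complete bipartite graphs~\cite{bipartite}, and for some other families~\cite{ibarra}.

Two further sources of automorphisms have been found. Twin cuts give automorphisms for every $k$~\cite{cuts}, and Cartesian products give automorphisms for $k=2$. Luo and Hu~\cite{luohu} recently proved that for $k=2$ and $G$ connected with $n\ge5$ there are no others. For general $k$, Fabila-Monroy, G\'omez-Galicia and Trujillo-Negrete~\cite{twist} proved a partial converse: an isomorphism that distorts certain $4$-cycles forces a twin cut, and the distortion can be undone at that cut.

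The second question goes back to Rudolph's proposal~\cite{rudolph} to tell graphs apart by the spectra of their token graphs. For each fixed $k$ there are non-isomorphic graphs whose $k$-token graphs have the same adjacency spectrum~\cite{barghi,alzaga}. These examples grow with $k$, and they say nothing about the use of all $k$ at once. The Laplacian spectra were studied in~\cite{laplacian}, and it is pointed out in~\cite{source} that no two non-isomorphic graphs were known to share them. Together, the Laplacians of the graphs $F_k(G)$ form the Hamiltonian of the spin-$\frac12$ Heisenberg magnet on $G$. Isospectral magnets are known when the edges may carry unequal weights~\cite{schmidt}.

\subsection{Notation}

Graphs are finite and simple. We write $\sim$ for adjacency and $\iso(G,H)$ for the set of isomorphisms from $G$ to $H$. We abbreviate $S\cup\{a,b\}$ to $S+ab$ and $S\setminus\{a\}$ to $S-a$. For a bijection $\alpha$ between vertex sets, $\iota(\alpha)$ is the map $A\mapsto\alpha(A)$ on subsets. The complement map $\comp$ is an isomorphism from $F_k(G)$ to $F_{n-k}(G)$.

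Token graphs of connected graphs are connected~\cite{token}. Hence the components of $F_j(G)$ correspond to the ways of distributing $j$ tokens among the components of $G$.

A pair $P=\{x,y\}$ is a \emph{twin pair} of $G$ if $x$ and $y$ have the same neighbours outside $P$. It is a \emph{twin cut} if moreover $G-P$ is disconnected. Let $C$ be a component of $F_{k-1}(G-P)$. The \emph{switch} at $P$ and $C$ exchanges $S+x$ with $S+y$ for every $S\in C$, and fixes all other vertices of $F_k(G)$. Let $W_k(G)$ be the group generated by the switches at twin cuts.

\subsection{Main results}

Our first result describes every isomorphism.

\begin{theorem}\label{thm:iso}
Let $G$ be a connected graph on $n$ vertices and let $3\le k\le n-3$. Let $H$ be a graph and let $2\le l\le |V(H)|-2$. Every isomorphism from $F_k(G)$ to $F_l(H)$ has the form
\[\iota(\alpha)\circ w\qquad\text{or}\qquad \comp\circ\iota(\alpha)\circ w,\]
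with $\alpha\in\iso(G,H)$ and $w\in W_k(G)$.
\end{theorem}

In particular $G\simeq H$, as conjectured in~\cite{token} for $l=k$. Our concern is the finer information. Let $t$ be the number of twin cuts of $G$, and let $\nu$ be the total number of components of the graphs $F_{k-1}(G-P)$, over all twin cuts $P$. Choose one vertex in each twin cut, and let $\aut^*(G)$ be the stabilizer in $\aut(G)$ of the set of chosen vertices. Put $\varepsilon=1$ if $k=n/2$, and $\varepsilon=0$ otherwise.

\begin{theorem}\label{thm:aut}
Let $G$ be a connected graph on $n$ vertices and let $3\le k\le n-3$. Then
\[\aut(F_k(G))\simeq \mathbb{Z}_2^{\nu}\rtimes\big(\aut^*(G)\times\mathbb{Z}_2^{\varepsilon}\big),\]
a group of order $2^{\nu-t+\varepsilon}|\aut(G)|$. The graph $F_k(G)$ is uniquely reconstructible if and only if $G$ has no twin cut.
\end{theorem}

For example, $F_k(G)$ is uniquely reconstructible in this range whenever $G$ is $3$-connected, or is connected and has no twins. The graphs of~\cite{source} are covered because a twin cut always lies in an induced $4$-cycle or diamond. Together with the case $k=2$ in~\cite{luohu}, Theorem~\ref{thm:aut} gives the automorphism groups of all token graphs of connected graphs on at least five vertices.

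Call two graphs of the same order \emph{token-cospectral} if, for every $k$, their $k$-token graphs have the same Laplacian spectrum. The answer to the second question is negative in a strong sense.

\begin{theorem}\label{thm:spec}
\leavevmode
\begin{itemize}
\item[(a)] For every $n\ge10$ there are two non-isomorphic connected token-cospectral graphs on $n$ vertices.
\item[(b)] There is a polynomial time construction that turns each graph $G$ on $m\ge2$ vertices into a connected graph $\Psi(G)$ on $5m^2-4m$ vertices, with the following properties. For all $G,G'$ on $m$ vertices, $\Psi(G)$ and $\Psi(G')$ are token-cospectral. They are isomorphic if and only if $G\simeq G'$.
\item[(c)] There are $2^{(1-o(1))n/10}$ pairwise non-isomorphic connected graphs on $n$ vertices, all token-cospectral with one another.
\end{itemize}
\end{theorem}

By (b), the Graph Isomorphism Problem reduces to its restriction to token-cospectral pairs.

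\subsection*{Roadmap}

Section~\ref{sec:switch} treats switches and Section~\ref{sec:common} treats common neighbours in token graphs. To prove Theorem~\ref{thm:iso}, we add edges to $F_k(G)$ until it becomes a Johnson graph, keeping it a token graph under every labelling. Luo~\cite{luo} used one step of this kind, joining the pairs with at least five common neighbours, to reconstruct almost every graph. The difficulty lies in the pairs with two or four common neighbours, which are handled in Sections~\ref{sec:add} and~\ref{sec:squares}. Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:iso} and~\ref{thm:aut}. Section~\ref{sec:spec} proves Theorem~\ref{thm:spec}, and can be read on its own.

\section{Switches}\label{sec:switch}

The facts in this section come from~\cite{cuts}; we include the short proofs.

Every switch is an automorphism of $F_k(G)$. Indeed, let $P=\{x,y\}$ be a twin pair. A set that meets $P$ in zero or two vertices is adjacent to $S+x$ if and only if it is adjacent to $S+y$. An edge between two sets that meet $P$ in one vertex either joins $S+x$ to $S+y$, or moves a token inside $G-P$. A switch preserves edges of both sorts.

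Conjugation by $\comp$, or by $\iota(\alpha)$ for an isomorphism $\alpha$, takes switches to switches. The product of all switches at $P$ is induced by the transposition of $x$ and $y$. If $P$ is not a cut, this is the only switch at $P$.

\begin{lemma}\label{lem:W}
Let $G$ be connected with $n\ge5$. The twin cuts of $G$ are pairwise disjoint, and $W_k(G)\simeq\mathbb{Z}_2^\nu$.
\end{lemma}
\begin{proof}
Let $P=\{x,y\}$ be a twin cut. Every component of $G-P$ contains a neighbour of $x$. If $x$ had a twin $z\ne y$, every component would contain $z$ or a neighbour of $z$, and there would be only one component. So twin cuts are disjoint.

Suppose that the vertices of another twin cut $P'$ lie in different components of $G-P$. Being twins, they have all their neighbours in $P$. Each component of $G-P'$ contains such a neighbour, so $x$ and $y$ lie in different components of $G-P'$. Then all their neighbours are in $P'$, and $n=4$, a contradiction.

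Thus a switch at $P'$ does not change the number of tokens in any component of $G-P$, and likewise with $P$ and $P'$ exchanged. It follows that all switches at twin cuts commute. They are independent, since switches at one cut have disjoint supports and switches at different cuts move tokens in disjoint sets.
\end{proof}

\section{Common Neighbours in $F_k(G)$}\label{sec:common}

Two $k$-sets $X,Z$ are \emph{close} if $|X\triangle Z|=2$, and then $X\triangle Z$ is the \emph{label} of the pair $XZ$. They are \emph{far} if $|X\triangle Z|\ge4$. The edges of $F_k(G)$ are the close pairs labelled by edges of $G$. Complementation preserves closeness and labels.

Let $\mu(X,Z)$ be the number of common neighbours of $X$ and $Z$. A \emph{$4$-pair} is a non-adjacent pair with $\mu=4$. The next lemma is immediate from the definitions; compare~\cite{jacob} and~\cite[Lemma~5]{twist}.

\begin{lemma}\label{lem:cn}
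Let $X,Z$ be distinct vertices of $F_k(G)$.
\begin{itemize}
\item[(a)] Let $X=S+b$ and $Z=S+d$. The sets close to both are, for $z\notin\{b,d\}$,
\[M_z=S+z\quad(z\notin S),\qquad M_z=S+bd-z\quad(z\in S);\]
we speak of two \emph{kinds}. The set $M_z$ is a common neighbour of $X,Z$ if and only if $z$ is a common neighbour of $b,d$. Two sets $M_z,M_{z'}$ of the same kind are close, with label $zz'$. Two of different kinds are far, and they form a $4$-pair if both are common neighbours of $X,Z$.
\item[(b)] Let $X=T+pr$ and $Z=T+qs$, with $p,q,r,s$ distinct. The sets close to both are $T+qr$, $T+ps$, $T+pq$ and $T+rs$. The first two are common neighbours of $X,Z$ if $pq,rs\in E(G)$, and the last two are if $ps,qr\in E(G)$. There are no other common neighbours.
\item[(c)] If $|X\triangle Z|\ge6$, then no set is close to both.
\end{itemize}
\end{lemma}

The six sets in (b) form the \emph{octahedron} of $XZ$. Each of them is close to all the others except its \emph{antipode}, obtained by complementing within $\{p,q,r,s\}$. The antipodal map preserves labels, and therefore adjacency.

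\begin{lemma}\label{lem:shift}
Let $X'=T+pr$ and $Z'=T+qs$, with $p,q,r,s$ distinct. Let $X,Z$ be close sets outside the octahedron of $X'Z'$, with $X\sim X'$ and $Z\sim Z'$. Then the label of $XZ$ has one vertex in $\{p,r\}$ and one in $\{q,s\}$. If it is $ps$, say, then some $w\notin\{p,q,r,s\}$ is adjacent to both $q$ and $r$, and
\[(X,Z)=(T+pw,\ T+sw)\qquad\text{or}\qquad (X,Z)=(T-w+pqr,\ T-w+qrs).\]
\end{lemma}
\begin{proof}
We have $|X\triangle Z'|\le4$, and $X$ is outside the octahedron. So $X$ arises from $X'$ in one of two ways: a token moves from $\{p,r\}$ to a vertex $w\notin\{p,q,r,s\}$, or a token moves from a vertex $w\in T$ to $\{q,s\}$. Likewise $Z$ arises from $Z'$ in one of the two corresponding ways, with a vertex $w'$.

If the ways differ, then $w\ne w'$, and one of $X,Z$ contains both while the other contains neither. This is impossible for close sets. If the ways agree, then $X$ and $Z$ already differ in one vertex of $\{p,r\}$ and one of $\{q,s\}$. Hence $w=w'$, and the result follows.
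\end{proof}

A pair $X'Z'$ is a \emph{shift} of $XZ$ if the four vertices are distinct and induce exactly the two edges $XX'$ and $ZZ'$. For example, let $b\not\sim d$, and let $S\sim S'$ in $F_{k-1}(G-b-d)$. Then the pair $S'+b,\,S'+d$ is a shift of the pair $S+b,\,S+d$.

\section{Adding Edges to a Token Graph}\label{sec:add}

Let $F$ be a connected graph. A \emph{reconstruction} of $F$ is a pair $(G,\varphi)$, where $\varphi$ is an isomorphism from $F$ to $F_k(G)$ for some $k$ with $2\le k\le n-2$, $n=|V(G)|$. The graph $G$ is then connected. Let $F^*$ be a supergraph of $F$ on the same vertex set. The reconstruction \emph{extends to $F^*$} if $\varphi$ is also an isomorphism from $F^*$ to $F_k(G^*)$, for some graph $G^*$ on $V(G)$. In that case $G\subseteq G^*$.

\begin{prop}\label{prop:ext}
Suppose that some reconstruction of $F$ with $3\le k\le n-3$ extends to $F^*$. Then one of the following holds.
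\begin{itemize}
\item[(1)] For every reconstruction that extends to $F^*$, the graph $G^*$ is complete.
\item[(2)] There is a proper supergraph $F^{**}$ of $F^*$, on the same vertex set, with the following property. For every reconstruction $(G,\varphi)$ that extends to $F^*$, there is a product $\sigma$ of switches of $F_k(G)$ such that $(G,\sigma\circ\varphi)$ extends to $F^{**}$.
\end{itemize}
\end{prop}

The proof occupies this section and the next. Call a reconstruction \emph{admissible} if it extends to $F^*$. Adjacency and $\mu$ refer to $F^*$ and $G^*$ unless we say otherwise. When an admissible reconstruction is fixed, we identify the vertices of $F^*$ with $k$-sets.

We define sets $R_1,\dots,R_4$ of non-adjacent pairs of $F^*$, without reference to a reconstruction. We show that in every admissible reconstruction, after switching if necessary, $R_i$ consists of \emph{all} the close pairs with certain labels. So if $R_i$ is not empty, adding it to $F^*$ gives (2). When we define $R_i$ we may therefore assume that the earlier sets are empty.

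\subsection{Pairs with $\mu\notin\{0,2,4\}$}

Let $R_1$ be the set of non-adjacent pairs with $\mu\notin\{0,2,4\}$. By Lemma~\ref{lem:cn}, these are exactly the close pairs labelled by non-edges of $G^*$ whose ends have a number of common neighbours other than $0$, $2$ and $4$. From now on $R_1=\emptyset$, so there are no such non-edges.

\subsection{Pairs with four common neighbours}

Consider the following conditions on a $4$-pair $XZ$.
\begin{itemize}
\item[(A)] Some common neighbour of $X,Z$ forms a $4$-pair with each of the other three.
\item[(B)] Two common neighbours $M,M'$ of $X,Z$ form a $4$-pair. They have a common neighbour $U\notin\{X,Z\}$ that is not adjacent to $Z$ and forms a $4$-pair with neither $X$ nor $Z$.
\end{itemize}
Let $R_2$ be the smallest set that contains the $4$-pairs satisfying (A) or (B), and contains every $4$-pair that is a shift of one of its members.

\begin{lemma}
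In every admissible reconstruction, $R_2$ is the set of close $4$-pairs.
\end{lemma}
\begin{proof}
Let $XZ$ be a far $4$-pair. Its common neighbours are the other four vertices of its octahedron. If one of them forms a $4$-pair with its antipode, then $p,q,r,s$ form a clique, and that vertex is adjacent to the remaining two. So (A) fails.

Let $M,M'$ be common neighbours of $X,Z$ that form a $4$-pair, and let $U\notin\{X,Z\}$ be adjacent to both. If $M,M'$ are antipodal, then $U$ is in the octahedron and is adjacent to $Z$. If $M,M'$ are close, then $X$ and $Z$ are common neighbours of $M,M'$ of different kinds, so $U$ forms a $4$-pair with one of them. So (B) fails.

Suppose that a far $4$-pair $X'Z'$ is a shift of a close pair $XZ$. The other vertices of the octahedron of $X'Z'$ are adjacent to both $X'$ and $Z'$, so $X$ and $Z$ lie outside it. By Lemma~\ref{lem:shift} the label of $XZ$ joins $\{p,r\}$ to $\{q,s\}$. All four such pairs are edges, whereas $X\not\sim Z$. This contradiction shows that every pair in $R_2$ is close.

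Conversely, let $b\not\sim d$ have a set $I$ of four common neighbours. Every component of $G^*-b-d$ meets $I$. Otherwise, such a component has a vertex adjacent to exactly one of $b,d$, and this vertex has exactly one common neighbour with each vertex of $I$, contrary to $R_1=\emptyset$.

Let $C$ be a component of $F_{k-1}(G^*-b-d)$. Because of shifts, it is enough to find one $S\in C$ for which $X=S+b$, $Z=S+d$ satisfies (A) or (B). If $|S\cap I|$ is odd, then (A) holds by Lemma~\ref{lem:cn}(a). Suppose that it is even throughout $C$. A move changes it by at most one, so it is constant on $C$. The constant is not $0$, since $k-1\ge1$ and some token can be moved to $I$. By complementation it is not $4$. So it is $2$.

Take $S\in C$, $z\in I\cap S$ and $z'\in I\setminus S$. The sets $M_z,M_{z'}$ form a $4$-pair with common neighbour $U=S-z+z'b$. The pair $UZ$ is far, and is not a $4$-pair because $b\not\sim d$. The pair $UX$ has label $zz'$. Hence (B) holds, unless every such $z,z'$ are non-adjacent and have four common neighbours.

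In that remaining case, every such $z,z'$ have a common neighbour in $G^*-b-d$, and it is not in $I$. So $G^*-b-d$ is connected and $I$ is a proper subset of its vertices. Then $C$ consists of all the $(k-1)$-subsets of $G^*-b-d$. Since $1\le k-1\le n-3$, the number $|S\cap I|$ is not constant on $C$, a contradiction.
\end{proof}

By Lemma~\ref{lem:cn}(a), the close $4$-pairs are all the pairs with certain labels. From now on $R_2=\emptyset$. Thus two non-adjacent vertices of $G^*$ have zero or two common neighbours, and every $4$-pair is far.

\subsection{Diamonds}

This is the only step that needs switches. It is related to the untwisting theorem of~\cite{twist}, which we do not use.

An induced diamond of $G^*$ has a \emph{spine} $a\sim c$ and \emph{tips} $b\not\sim d$. We look for the pairs $S+b,\,S+d$ labelled by the tips of a diamond. Let $R_0$ be the set of non-adjacent pairs of $F^*$ that have exactly two common neighbours, these two being adjacent. By Lemma~\ref{lem:cn}, $R_0$ consists of the pairs we are looking for in which $S$ contains both or neither of $a,c$.

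A \emph{block} is a $4$-pair, whose vertices we call \emph{poles}, together with its four common neighbours, provided that these four induce two disjoint edges. The blocks are precisely the octahedra over induced diamonds. The poles are $T+ac$ and $T+bd$, and the two \emph{spine edges} are
\[T+ab\sim T+cb\qquad\text{and}\qquad T+ad\sim T+cd .\]
There are two ways to match the ends of one spine edge with the ends of the other. The \emph{correct} matching consists of two pairs with label $bd$. The other one consists of two antipodal pairs. We have two tests for the correct matching.
\begin{itemize}
\item[(D1)] Each matching defines an involution of the block, which exchanges the poles and exchanges matched vertices. If exactly one of these involutions preserves adjacency in $F$, choose the other matching.
\item[(D2)] Let $X_1X_2$ and $Z_1Z_2$ be the spine edges, and let $F'\in\{F,F^*\}$. Suppose that $XZ\in R_0$, that $X$ and $Z$ are outside the block, that $XX_1,ZZ_1\in E(F')$, and that $XX_2\notin E(F')$. Then choose the matching that contains $X_1Z_1$.
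\end{itemize}

\begin{lemma}\label{lem:tests}
In every admissible reconstruction, each test that applies chooses the correct matching. If neither applies, then the spine $\{a,c\}$ is a twin pair of both $G$ and $G^*$.
\end{lemma}
\begin{proof}
The antipodal map preserves adjacency in $F$, so (D1) is right. Suppose that $X_1$ and $Z_1$ are antipodal in (D2), say $X_1=T+ab$, $X_2=T+cb$ and $Z_1=T+cd$. The only non-edge between $\{a,b\}$ and $\{c,d\}$ is $bd$. By Lemma~\ref{lem:shift}, $(X,Z)$ is $(T+bw,\,T+dw)$ or $(T-w+abc,\,T-w+acd)$. In both cases $XX_2$ and $ZZ_1$ have the same label, although only one of them is an edge of $F'$. So (D2) is right.

Now suppose that, in $G$ or in $G^*$, a vertex $w\notin\{a,c\}$ is adjacent to $a$ but not to $c$. Let $F'$ be $F$ or $F^*$ accordingly.
\begin{itemize}
\item Let $w\in\{b,d\}$. Then $F'=F$. The product of the two involutions is induced by the transposition of $a$ and $c$, and it does not preserve adjacency in $F$ on the block. So (D1) applies.
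\item Let $w\notin T+bd$. Then (D2) applies with $X=T+bw$, $Z=T+dw$, $X_1=T+ab$ and $Z_1=T+ad$.
\item Let $w\in T$. Then (D2) applies with $X=T-w+abc$, $Z=T-w+acd$, $X_1=T+cb$ and $Z_1=T+cd$.\qedhere
\end{itemize}
\end{proof}

Call a block \emph{free} if neither test applies. Following~\cite{source}, a \emph{ladder class} is a class of the equivalence relation on $E(F^*)$ generated by being opposite edges of an induced $4$-cycle.

Let $\{a,c\}$ be the spine of a free block, and consider an edge $S+a\sim S+c$. Since $a$ and $c$ are twins, any other edge at one of its ends whose label meets $\{a,c\}$ forms a triangle with it. So the induced $4$-cycles through this edge are the cycles $(S+a,\,S+c,\,S'+c,\,S'+a)$ with $S\sim S'$ in $F_{k-1}(G^*-a-c)$. Its ladder class therefore consists of the edges $S'+a\sim S'+c$, where $S'$ runs over one component of $F_{k-1}(G^*-a-c)$.

Such a class has exactly two orientations in which opposite edges of induced $4$-cycles point the same way. In one of them all heads contain $a$, and in the other all heads contain $c$. Fix one of the two, arbitrarily, for each ladder class that contains a spine edge of a free block. In a free block, choose the matching that joins head to head and tail to tail. Let $R_3$ consist of $R_0$ and the chosen matchings of all blocks.

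\begin{lemma}
For every admissible $(G,\varphi)$ there is a product $\sigma$ of switches of $F_k(G)$ such that $(G,\sigma\circ\varphi)$ is admissible and, in this reconstruction, $R_3$ is the set of all pairs labelled by the tips of an induced diamond of $G^*$.
\end{lemma}
\begin{proof}
Distinct spines of free blocks are disjoint. Indeed, if $a$ had a twin $c'\ne c$ in $G^*$, then $c'$ would be a third common neighbour of the tips. Mark one vertex in each such spine.

Go through the oriented ladder classes one at a time. If the heads of a class contain the unmarked vertex of its spine $\{a,c\}$, apply the switch of $F_k(G^*)$ that reverses the edges of this class. This is a product of switches of $F_k(G)$. Indeed, $\{a,c\}$ is a twin pair of $G$, and each component of $F_{k-1}(G^*-a-c)$ is a union of components of $F_{k-1}(G-a-c)$. So the reconstruction stays admissible, with the same $G$ and $G^*$. The switch fixes the other classes with label $ac$, and does not change which vertices of any other spine are occupied.

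In the end all heads contain marked vertices, so the matching chosen in each free block is correct. The matchings chosen in the other blocks are correct by Lemma~\ref{lem:tests}.
\end{proof}

\section{Graphs in Which Every Induced Path of Length Two Lies in a Unique Square}\label{sec:squares}

We now assume that $R_1=R_2=R_3=\emptyset$. In every admissible reconstruction, two non-adjacent vertices of $G^*$ have either no common neighbour, or exactly two, and these two are non-adjacent. Also $n\ge6$, since $F$ has at least $\binom63$ vertices.

A \emph{square pair} is a non-adjacent pair $XZ$ of $F^*$ with $\mu(X,Z)=2$. If there is none, then every $G^*$ is complete and (1) of Proposition~\ref{prop:ext} holds. So suppose that there is one; then no $G^*$ is complete. We shall identify the close square pairs.

\begin{lemma}\label{lem:Q}
The graph $G^*$ is regular of some degree $\delta\ge3$. Let $Q=abcd$ be an induced $4$-cycle of $G^*$, and call the vertices not in $Q$ \emph{outer}. No outer vertex is adjacent to two opposite vertices of $Q$, and $G^*-Q$ is connected.
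\end{lemma}
\begin{proof}
Let $u\sim v$. Send each $w\in N(u)\setminus N[v]$ to the common neighbour of $w$ and $v$ other than $u$. This is a bijection onto $N(v)\setminus N[u]$, so $G^*$ is regular. It is not a cycle, since $n\ge6$, and so $\delta\ge3$.

Opposite vertices of $Q$ already have two common neighbours in $Q$, which gives the second claim. For an outer neighbour $w$ of $a$, let $w_b=w$ if $w\sim b$, and otherwise let $w_b$ be the common neighbour of $w$ and $b$ other than $a$. Then $w_b$ is outer, because $w\not\sim c$. Going around $Q$ in this way, we see that every component of $G^*-Q$ contains a neighbour of $a$. Two outer neighbours of $a$ are adjacent or have a second common neighbour. That neighbour is not adjacent to $a$ and is not $c$, so it is outer. Hence there is only one component.
\end{proof}

We keep the notation $w_b$, and define $w_d$ in the same way.

\subsection{Square pairs}

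Let $XZ$ be a square pair with common neighbours $Y,W$. We call $XYZW$ its \emph{square}. The pair is \emph{polar} if $YW$ is a $4$-pair, and \emph{plain} otherwise. Put
\[\Delta(XZ)=\deg X+\deg Z-\deg Y-\deg W .\]
To compute $\Delta$ we use $\deg A=\delta k-2e(A)$, where $e(A)$ is the number of edges of $G^*$ inside $A$.

\paragraph{Far square pairs.} These have the form $X=T+pr$, $Z=T+qs$, $Y=T+qr$, $W=T+ps$, where $pq$ and $rs$ are edges and $ps,qr$ are not both edges. The pair is polar exactly when $pr$ and $qs$ are edges, and then $pqsr$ is an induced $4$-cycle. Writing $[uv]$ for the indicator of an edge, we have $\Delta=-2([pr]+[qs]-[qr]-[ps])$. Hence
\begin{equation}\label{eq:far}
\Delta=-4\ \text{ for far polar pairs},\qquad |\Delta|\le2\ \text{ for far plain pairs}.
\end{equation}

\paragraph{Close square pairs.} These have the form $X=S+b$, $Z=S+d$, where $Q=abcd$ is an induced $4$-cycle. The \emph{type} of the pair is $|S\cap\{a,c\}|$. The pair is polar exactly when its type is $1$. Let $t_v$ be the number of neighbours of $v$ in $S\setminus Q$. Then
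\begin{align}
\Delta&=-2(t_b+t_d-t_a-t_c)&&\text{if } a,c\notin S,\label{eq:zero}\\
\Delta&=-4-2(t_a-t_c)&&\text{if } a\in S,\ c\notin S.\label{eq:one}
\end{align}

\begin{lemma}\label{lem:three}
Every admissible reconstruction has $3\le k\le n-3$. For every induced $4$-cycle $abcd$, there is a set $S$ with $a\in S$ and $c\notin S$ for which the pair $S+b,\,S+d$ has $\Delta\ne-4$.
\end{lemma}
\begin{proof}
Let $3\le k\le n-3$. In~\eqref{eq:one} there are $k-2$ tokens on the $n-4$ outer vertices, and $1\le k-2\le n-5$. So we can choose $S$ to contain an outer neighbour of $a$ and to miss an outer neighbour of $c$. Exchanging these two vertices changes $t_a-t_c$, which proves the second claim for such reconstructions.

If $k=2$ or $k=n-2$, then always $t_a=t_c$ in~\eqref{eq:one}, so all polar pairs have $\Delta=-4$. Now $\Delta$ and polarity depend only on $F^*$, and by hypothesis some admissible reconstruction has $3\le k\le n-3$. Hence all do.
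\end{proof}

\subsection{Recognizing the close square pairs}

Let $R_4$ be the smallest set of square pairs closed under the following rules. A pair is \emph{known} if it is in $R_4$ or is an edge of $F^*$. A square pair $XZ$, with square $XYZW$, belongs to $R_4$ in each of these cases.
\begin{itemize}
\item[(S1)] It is polar with $\Delta\ne-4$, or plain with $|\Delta|>2$.
\item[(S2)] It is polar and is a shift of a pair in $R_4$.
\item[(S3)] It is plain, and its square is disjoint from the square of some plain pair in $R_4$ and is joined to that square by a perfect matching.
\item[(S4)] Two distinct vertices $U,U'$ outside its square form known pairs with both $X$ and $Z$. Moreover, either $U\sim U'$, or $U\sim Y$ and $U'\not\sim W$.
\item[(S5)] There are four further vertices $X',Z',U,U'$ such that $XX'$, $X'Z'$ and $Z'Z$ are known, and each of $U,U'$ forms known pairs with all of $X,X',Z',Z$.
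\end{itemize}

\begin{lemma}
In every admissible reconstruction, all pairs in $R_4$ are close.
\end{lemma}
\begin{proof}
We check that each rule produces a close pair if the known pairs it uses are close. Suppose instead that $XZ$ is far, and use the notation above for far pairs. Rule (S1) contradicts~\eqref{eq:far}.

(S2) Since $pqsr$ is induced, each of the other four vertices of the octahedron is adjacent to both or neither of $X,Z$. So the close pair of which $XZ$ is a shift lies outside the octahedron, and Lemma~\ref{lem:shift} applies. The label of that pair is a non-edge, so it is $ps$ or $qr$. The other two vertices of $pqsr$ then have a third common neighbour, which is impossible.

(S3) After complementing if necessary, the square of the close pair consists of $S+a$, $S+b$, $S+c$, $S+d$, with $abcd$ an induced $4$-cycle. Each of $X,Y,Z,W$ is close to one of these sets, so it misses at most one element of $S$. Since $X\cap Z=T$ and $|S|=|T|+1$, we get $|S\setminus T|\in\{1,2\}$. By symmetry there are three cases.
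\begin{itemize}
\item $|S\setminus T|=2$. Each of $X,Y,Z,W$ meets $S\setminus T$, so we may assume that $S=T-t+pq$ with $t\in T$. The only $k$-sets that contain $S$ and are close to one of $X,Y,Z,W$ are $S+t$, $S+r$ and $S+s$. The matching needs four.
\item $S=T+p$. The only $k$-sets that contain $S$ and are close to $Y$ or $Z$ are $T+pq$, $X$ and $W$. The squares are disjoint, so $Y$ and $Z$ are both matched to $T+pq$, a contradiction.
\item $S=T+v$ with $v\notin\{p,q,r,s\}$. The matching forces $\{a,b,c,d\}=\{p,q,r,s\}$. Then $pr,qs$ are both edges or $ps,qr$ are both edges. Neither is possible for a plain square pair.
\end{itemize}

(S4) By Lemma~\ref{lem:cn}(b), $\{U,U'\}=\{T+pq,\,T+rs\}$. So $U$ and $U'$ are antipodal, as are $Y$ and $W$. Hence $U\not\sim U'$, and $U\sim Y$ if and only if $U'\sim W$.

(S5) Suppose that $U,U'$ are far. Then $X,X',Z',Z$ are the other four vertices of their octahedron. The close pairs among these four form a $4$-cycle, which contains the path $XX'Z'Z$. So $X,Z$ are close. If instead $U,U'$ are close, then by Lemma~\ref{lem:cn}(a) the sets $X,X',Z',Z$ are all of one kind, and again $X,Z$ are close.
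\end{proof}

\begin{lemma}
In every admissible reconstruction, all close square pairs are in $R_4$.
\end{lemma}
\begin{proof}
By complementation and Lemma~\ref{lem:three} we may assume that $3\le k\le n/2$. In particular $n-k\ge4$ if $n\ge7$. Fix an induced $4$-cycle $Q=abcd$, and let $X=S+b$ and $Z=S+d$. Since $G^*-Q$ is connected, rules (S2) and (S3) allow us to rearrange the outer tokens at will. So it is enough to treat one $S$ for each value of $S\cap\{a,c\}$. We treat the types in the order $1,0,2$, each for all induced $4$-cycles before passing to the next.

\medskip\noindent\emph{Type $1$.} This follows from Lemma~\ref{lem:three} and (S1).

\medskip\noindent\emph{Type $0$.} Here $S$ consists of $k-1\ge2$ outer vertices.

Suppose first that an outer vertex $w$ has two neighbours in $Q$. By symmetry they are $a$ and $b$. Let $w'=w_d$. It is an outer neighbour of $d$, so $w'\not\sim b$. Let $w''$ be the common neighbour of $w'$ and $b$ other than $w$. Choose $S$ with $w,w'\in S$ and $w''\notin S$. This is possible, because if $w''$ is outer then $n\ge7$ and $k-1\le n-5$. Put
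\[U=S+bd-w,\qquad U'=S+bd-w'.\]
The pairs $UZ$, $U'X$ and $UU'$ are edges. The pair $UX$ has label $wd$, and of the common neighbours $a,w'$ of $w$ and $d$ only $w'$ is occupied. The pair $U'Z$ has label $w'b$, and of the common neighbours $w,w''$ of $w'$ and $b$ only $w$ is occupied. So these two pairs have type $1$, and (S4) applies.

Suppose now that no outer vertex has two neighbours in $Q$. Then $n\ge8$. Give weight $1$ to the outer neighbours of $b$ and $d$, weight $-1$ to those of $a$ and $c$, and weight $0$ to all other outer vertices. Each nonzero weight occurs $2\delta-4\ge2$ times. The largest total weight of $k-1$ outer vertices is
\[\min\{k-1,\ 2\delta-4,\ n-k-3\}.\]
If $n-k\ge5$, this is at least $2$. By~\eqref{eq:zero} some $S$ then has $|\Delta|\ge4$, and (S1) applies.

Otherwise $n=8$, $k=4$ and $\delta=3$. The outer neighbours $a',b',c',d'$ of $a,b,c,d$ form a $4$-cycle in this order, by the construction of $w_b$. So $G^*$ is the cube. Take
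\[S=\{a',b',d'\},\qquad U=S+c',\qquad U'=S+bd-a'.\]
The pairs $UX$, $UZ$, $U'X$ and $U'Z$ have labels $bc'$, $dc'$, $da'$ and $ba'$, and all have type $1$. Since $U\sim S+c$ and $U'\not\sim S+a$, rule (S4) applies.

\medskip\noindent\emph{Type $2$.} Write $S=T+a$, with $c\in T$. Let $w$ be an outer neighbour of $a$, and choose $S$ to avoid $w$, $w_b$ and $w_d$. This is possible because the number of empty outer vertices is $n-k-1$. That number is at least $3$ if $n\ge7$, and if $n=6$ all outer vertices are empty. Put
\[X'=T+wb,\qquad Z'=T+wd,\qquad U=T+aw,\qquad U'=T+bd.\]
The pair $X'Z'$ has type $1$. Every other pair required by (S5) has label $aw$, $ab$, $ad$, $wb$ or $wd$. The first three labels are edges. If $wb$ is not an edge, then the common neighbour $w_b$ of $w$ and $b$ is empty in all six sets, so the pairs with this label have type $0$ or $1$. The same holds for $wd$. Hence (S5) applies.
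\end{proof}

Thus $R_4$ is the set of all close pairs labelled by two vertices at distance two in $G^*$. It is not empty, and Proposition~\ref{prop:ext} is proved.

\section{The Automorphism Group of $F_k(G)$}\label{sec:proofs}

The automorphisms of $J(n,k)$ are the maps $\iota(\alpha)$ for permutations $\alpha$, together with the maps $\comp\circ\iota(\alpha)$ when $n=2k$~\cite{ramras,ganesan}. Every vertex neighbourhood of $J(n,k)$ is $K_k\square K_{n-k}$, which determines $\{k,n-k\}$ when $2\le k\le n-2$. So in this range every isomorphism between two Johnson graphs is $\iota(\alpha)$ or $\comp\circ\iota(\alpha)$, for a bijection $\alpha$ of the ground sets.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\Phi$ be an isomorphism from $F=F_k(G)$ to $F_l(H)$. Then $(G,\mathrm{id})$ and $(H,\Phi)$ are reconstructions of $F$. Start with $F^*=F$ and apply Proposition~\ref{prop:ext} repeatedly, switching both reconstructions as required. Each application of (2) adds edges, so eventually (1) holds.

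We obtain products of switches $\sigma$ of $F_k(G)$ and $\sigma'$ of $F_l(H)$ such that $\sigma'\circ\Phi\circ\sigma^{-1}$ is an isomorphism between Johnson graphs. It therefore equals $\iota(\alpha)$ or $\comp\circ\iota(\alpha)$ for some bijection $\alpha$. This map is also an isomorphism from $F_k(G)$ to $F_l(H)$, and it acts on labels as $\alpha$ does. Hence $\alpha\in\iso(G,H)$.

By the conjugation rule of Section~\ref{sec:switch}, $\Phi$ is a product of switches of $F_k(G)$ followed by $\iota(\alpha)$ or $\comp\circ\iota(\alpha)$. The switches at twin pairs that are not cuts lie in $\iota(\aut(G))$, which normalizes $W_k(G)$. So they can be absorbed into $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Twin cuts are disjoint. So every automorphism of $G$ is uniquely an element of $\aut^*(G)$ times a product of transpositions of twin cuts, and $|\aut(G)|=2^t|\aut^*(G)|$. These transpositions induce elements of $W_k(G)$. By Theorem~\ref{thm:iso}, $\aut(F_k(G))$ is therefore generated by the normal subgroup $W_k(G)\simeq\mathbb{Z}_2^\nu$, by $\iota(\aut^*(G))$, and by $\comp$ if $k=n/2$. The involution $\comp$ commutes with $\iota(\aut(G))$.

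Partition $V(G)$ into the twin cuts and singletons. An element of $W_k(G)$ preserves the number of tokens in each part $B$. We use the fact that a function on $V(G)$ with the same sum over all $k$-sets is constant. Let $\alpha\in\aut^*(G)$.
\begin{itemize}
\item If $\iota(\alpha)\in W_k(G)$, then $\mathbf 1_B-\mathbf 1_{\alpha^{-1}(B)}$ is constant, and hence zero. So $\alpha$ preserves every part, and it is the identity.
\item If $\comp\circ\iota(\alpha)\in W_k(G)$, then $\mathbf 1_B+\mathbf 1_{\alpha^{-1}(B)}$ is constant. This is impossible since $n>4$.
\end{itemize}
This gives the semidirect product and its order.

For each twin cut $P$, the graph $F_{k-1}(G-P)$ has at least two components. So $\nu\ge2t$, and the order equals $2^\varepsilon|\aut(G)|$ if and only if $t=0$.
\end{proof}

\section{Token-cospectral Graphs}\label{sec:spec}

Twins also affect the spectra. Let $L_k(G)$ be the Laplacian of $F_k(G)$, and let $\chi_k(G;\lambda)$ be its characteristic polynomial. If $P$ is a pair of non-adjacent vertices, let $G^P$ be the graph obtained by joining them.

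The next lemma rests on a fact familiar from the theory of spin ladders: two twin spins in the singlet state decouple from the rest of the system~\cite{gelfand}.

\begin{lemma}\label{lem:twinedge}
Let $P=\{x,y\}$ be a pair of non-adjacent twins of degree $d$ in $G$. For $1\le k\le n-1$,
\[\frac{\chi_k(G^P;\lambda)}{\chi_k(G;\lambda)}=\frac{\chi_{k-1}(G-P;\lambda-d-2)}{\chi_{k-1}(G-P;\lambda-d)}.\]
\end{lemma}
\begin{proof}
Let $\tau$ be the operator on functions on $k$-sets that is induced by the transposition of $x$ and $y$. It commutes with $L_k(G)$, and
\[L_k(G^P)=L_k(G)+I-\tau.\]
So both Laplacians preserve the two eigenspaces of $\tau$. They agree where $\tau=1$, and they differ by $2I$ where $\tau=-1$.

A function $f$ with $\tau f=-f$ vanishes on the sets that meet $P$ in zero or two vertices. It is given by an arbitrary function $g$ on the $(k-1)$-subsets of $G-P$, through $f(S+x)=g(S)=-f(S+y)$.

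Consider the edges of $F_k(G)$ at $S+x$. Those that move a token inside $G-P$ contribute $(L_{k-1}(G-P)g)(S)$ to $(L_k(G)f)(S+x)$. Each of the $d$ neighbours $z$ of $P$ gives exactly one further edge: a token moves from $x$ to $z$ if $z\notin S$, and from $z$ to $y$ if $z\in S$. The function $f$ vanishes at the other end of this edge, so the edge contributes $g(S)$.

Thus, where $\tau=-1$, the operator $L_k(G)$ acts as $L_{k-1}(G-P)+dI$, and $L_k(G^P)$ acts as $L_{k-1}(G-P)+(d+2)I$. The formula follows.
\end{proof}

\begin{cor}\label{cor:move}
Let $P$ and $P'$ be pairs of non-adjacent twins of $G$ with $G-P\simeq G-P'$. Then $G^P$ and $G^{P'}$ are token-cospectral.
\end{cor}
\begin{proof}
Counting edges shows that the vertices of $P$ and $P'$ have the same degree. Now apply Lemma~\ref{lem:twinedge} to both pairs. The cases $k=0$ and $k=n$ are trivial.
\end{proof}

It remains to find pairs with $G-P\simeq G-P'$ that no automorphism of $G$ relates. We adapt the usual way of producing pseudo-similar vertices from a cyclic symmetry~\cite{kocay}.

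\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $\Gamma$ be the graph on ten vertices that consists of the cycle $0,1,2,3,4,5$, two new vertices each adjacent to exactly $0,1,3$, and two new vertices each adjacent to exactly $1,2,4$. Call these two twin pairs $P$ and $P'$. Rotating the cycle by one step shows that $\Gamma-P'\simeq\Gamma-P$. So $\Gamma_1=\Gamma^P$ and $\Gamma_2=\Gamma^{P'}$ are token-cospectral.

They are not isomorphic. In both graphs, $1$ is the only vertex of degree six, $5$ is the only vertex of degree two, and $0$ is their only common neighbour. The vertex $0$ has a neighbour of degree three in $\Gamma_2$, but not in $\Gamma_1$.

A \emph{module} is a set of vertices that all have the same neighbours outside the set. If $\Gamma$ is induced by a module of a graph $G$, then $P$ and $P'$ are still twin pairs of $G$, and still $G-P\simeq G-P'$. By Corollary~\ref{cor:move}:
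\begin{quote}
$(\ast)$ replacing a module that induces $\Gamma_1$ by one that induces $\Gamma_2$ gives a token-cospectral graph.
\end{quote}

(a) Add $n-10$ universal vertices to $\Gamma_1$ and to $\Gamma_2$. The results are token-cospectral by $(\ast)$. They are not isomorphic, since $\Gamma_1$ and $\Gamma_2$ have no universal vertex.

(b) To build $\Psi(G)$, start with $V(G)$ and no edges. For each pair $\{u,v\}\subseteq V(G)$, add a copy of $\Gamma_1$ if $uv\in E(G)$ and a copy of $\Gamma_2$ otherwise. Join all vertices of this copy to $u$ and to $v$. The result is connected and has $m+10\binom m2=5m^2-4m$ vertices. Each copy is a module, so by $(\ast)$ all these graphs are token-cospectral.

Clearly $G\simeq G'$ implies $\Psi(G)\simeq\Psi(G')$. Conversely, the vertices of $V(G)$ have degree at least ten in $\Psi(G)$, and all other vertices have degree at most eight. So an isomorphism from $\Psi(G)$ to $\Psi(G')$ restricts to a bijection $\alpha$ from $V(G)$ to $V(G')$. It maps the copy attached to $\{u,v\}$ onto the copy attached to $\{\alpha(u),\alpha(v)\}$. Since $\Gamma_1\not\simeq\Gamma_2$, we have $\alpha\in\iso(G,G')$.

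(c) Take the largest $m$ with $5m^2-4m\le n$, and add universal vertices to the graphs $\Psi(G)$ until they have $n$ vertices. As in (a), they remain token-cospectral, and non-isomorphic ones remain non-isomorphic. They fall into at least $2^{\binom m2}/m!=2^{(1-o(1))n/10}$ isomorphism classes.
\end{proof}

Lemma~\ref{lem:twinedge} is specific to the Laplacian, because joining two twins changes the adjacency operator also where $\tau=1$. We do not know whether the adjacency spectra of all the token graphs of $G$ determine $G$.

\end{document}
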